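\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\begin{document}

\title{Exact lower bounds on dynamical heterogeneities in glass-forming
Lennard-Jones liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We investigate analytically whether the mobile particles in a
glass-forming liquid have to form clusters of increasing size. For
Brownian and Monte Carlo dynamics we prove that the mean cluster size,
defined through the pair correlations of the mobile particles, is at least
the inverse of the configurational entropy, times a factor fixed by the
shape of the relaxation curve. For three-dimensional Brownian
Lennard-Jones mixtures in equilibrium we also prove that this entropy is
at most of order $(T\ln\tau)^{-1/2}$, up to logarithms and uniformly in
the system size, where $\tau$ is the relaxation time. Thus the cluster
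size and the four-point susceptibility diverge whenever $\tau$ follows a
Vogel-Fulcher or parabolic law and the relaxation is spread over a bounded
number of decades.
\end{abstract}

\maketitle

NMR and optical experiments have established that fast and slow regions
coexist in supercooled liquids~\cite{exp}, and measurements of nonlinear
susceptibilities indicate that these regions grow on
cooling~\cite{nonlinear}. However, the observed growth is modest, and
experiments cannot tell whether it is a necessary consequence of the
slowing down or merely accompanies it over a limited range of temperature
$T$.

Computer simulations give more direct information. Kob, Donati, Plimpton,
Poole and Glotzer~\cite{kob97} found that the mobile particles of a binary
Lennard-Jones mixture are clustered, and that the clusters grow between
$T=0.550$ and $T=0.451$. Later work quantified the effect by the
four-point susceptibility $\chi_4$~\cite{chi4}, and found cluster or
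string sizes roughly proportional to the inverse configurational
entropy~\cite{starr}, as postulated by Adam and Gibbs~\cite{ag}. But below
the mode-coupling temperature the peak of $\chi_4$ in the same mixture
levels off~\cite{saturate}, and in another model a dynamical length has
been seen to decrease~\cite{laudicina}. Unlimited growth is predicted by
several theories~\cite{theories}, which rest on mean-field approximations
or on coarse-grained models.

Two general exact results bear on the question. Berthier {\it et
al.}~\cite{berthier} bounded $\chi_4$ from below by the response of the
dynamics to fluctuations of the energy and the density. This bound is zero
if these quantities are held fixed, as they were in Ref.~\cite{kob97}, and
its energy term gives no useful bound for Brownian dynamics~\cite{szamel}.
Montanari and Semerjian~\cite{ms} proved for spin systems that a
super-Arrhenius relaxation time implies a growing {\it static} length.
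They left open both the connection to four-point correlations and the case
of particles in the continuum. In this Letter we prove, for particles in
the continuum and to our knowledge for the first time, that slow
relaxation forces the {\it dynamical} correlations to grow.

We consider $N$ particles of finitely many species in a periodic cube of
side $L$, at density $\rho=N/L^3$ and fixed composition. The pair
potentials are continuous and piecewise smooth for $r>0$, vanish for
$r\geq r_c$, and for $r<r_c$ satisfy
\begin{equation}
c\,r^{-12}-C\leq V(r)\leq C r^{-12},\qquad |V'(r)|\leq Cr^{-13}.
\label{pot}
\end{equation}
This includes every truncated and shifted Lennard-Jones mixture, in
particular the one of Ref.~\cite{kob97}. We use reduced units with $k_B=1$
and take $T=1/\beta\leq1$. The letters $c$ and $C$ denote positive
constants which may change from line to line. They depend on $\rho$ and on
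the potentials, but never on $N$, $T$ or the time $t$.

The particles follow Brownian dynamics,
$dX=-\nabla U\,dt+\sqrt{2T}\,dB$, where $U$ is the potential energy and
$B$ is a Wiener process. The generator
${\cal L}=T\nabla^2-\nabla U\cdot\nabla$ is self-adjoint with respect to
the canonical distribution $\pi\propto e^{-\beta U}$~\cite{regular}.
Simulations show that stochastic and Newtonian dynamics give essentially
the same $\alpha$-relaxation in this mixture~\cite{gleim}. Unless stated
otherwise, the initial configuration $x$ is drawn from $\pi$, and
$\langle\cdots\rangle$ is the average over $x$ and the noise.

To measure the heterogeneity we fix a distance $r^*$. {\it We call a
particle ``mobile'' if at time $t$ no particle is found within $r^*$ of
its initial position.} Such a particle has traveled more than $r^*$, as in
Ref.~\cite{kob97}, and has not been replaced. As in the usual collective
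overlap~\cite{chi4}, exchanges which leave the structure intact are
therefore not counted. Let $M$ be the number of mobile particles,
$\phi(t)=\langle M\rangle/N$ their fraction, and $\chi_4(t)=\Var(M)/N$. We
define the cluster size as
\begin{equation}
n(t)=\frac{\chi_4(t)}{\phi(t)}
=1+\rho\phi\int[g_{mm}({\bf r})-1]\,d^3r ,
\label{n}
\end{equation}
where $g_{mm}$ is the pair distribution function of the initial positions
of the mobile particles. The second form follows by counting the $M(M-1)$
ordered pairs. Thus $n$ integrates the type of correlation by which
clustering was detected in Ref.~\cite{kob97}. For particles that become
mobile independently, $n\leq1$. For a Poisson gas of clusters, $n$ is the
mean size of the cluster to which a mobile particle belongs.

We also need an entropy. Let $\mu_t^x$ be the distribution at time $t$ of
the trajectories that start at $x$, with the labels of like particles
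permuted at random. With $D(\mu\|\nu)=\int\ln(d\mu/d\nu)\,d\mu$ the
relative entropy, we set
\begin{equation}
s(t)=\frac1N\left\langle D(\mu_t^x\|\pi)\right\rangle .
\label{s}
\end{equation}
Since $\langle\mu_t^x\rangle=\pi$, the quantity $Ns(t)$ is the mutual
information between the initial and the present structure, i.e., the total
entropy minus the entropy explored within the time $t$. It does not
increase with $t$. If at time $t$ the system has equilibrated within its
initial metastable state $\gamma$, of weight $w_\gamma$, then
$Ns=-\sum_\gamma w_\gamma\ln w_\gamma$. Hence $s(t)$ is the
configurational entropy on the time scale $t$. Definitions of this kind
were proposed in Refs.~\cite{biroli,fraenkel}. We use only
Eq.~(\ref{s}), and do not assume that metastable states exist.

Our first result relates these quantities. {\it For every $N$ and all
times $t>t_0>0$,}
\begin{equation}
\chi_4(t)\;\geq\;\chi_{\rm iso}(t)\;\geq\;
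\frac{2\,(t-t_0)^2\,\dot\phi(t)^2}{s(t_0)-s(t)} .
\label{first}
\end{equation}
Here $\chi_{\rm iso}=\langle\Var(M|x)\rangle/N$ is the isoconfigurational
part of $\chi_4$, which comes from differences between trajectories with
the same starting point~\cite{iso}.

The first inequality is the law of total variance. To prove the second we
regard each isoconfigurational ensemble as a system that relaxes toward
equilibrium. Fix $x$, so that $M$ is a bounded function of the final
configuration and does not depend on its labeling. For $t_0<u<t$ let
$p_u=d\mu_u^x/d\pi$ and $m_u=e^{(t-u){\cal L}}M$. Relabeling commutes with
${\cal L}$, so $\partial_up_u={\cal L}p_u$. The mean of $M$ at time $t$ is
$\overline M=\int p_um_u\,d\pi$ for every $u$, and integration by parts
gives
\begin{align}
\frac{d\overline M}{dt}&=-T\int\nabla p_u\cdot\nabla m_u\,d\pi ,
\label{id1}\\
-\frac{d}{du}D(\mu_u^x\|\pi)&=T\int\frac{|\nabla p_u|^2}{p_u}\,d\pi ,
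\label{id2}\\
\frac{d}{du}\int p_um_u^2\,d\pi&=2T\int p_u|\nabla m_u|^2\,d\pi .
\label{id3}
\end{align}
We integrate all three over $u$ from $t_0$ to $t$. The left side of
Eq.~(\ref{id1}) does not depend on $u$. The integral of Eq.~(\ref{id3}) is
at most $\Var(M|x)$, because
$\int p_{t_0}m_{t_0}^2d\pi\geq\overline M^{\,2}$. By the Cauchy-Schwarz
inequality,
\begin{equation}
(t-t_0)^2\Big(\frac{d\overline M}{dt}\Big)^2\leq\frac12\,
\big[D(\mu_{t_0}^x\|\pi)-D(\mu_t^x\|\pi)\big]\,\Var(M|x).
\label{tur}
\end{equation}
We take the square root, average over $x$, and use the Cauchy-Schwarz
inequality once more. This proves Eq.~(\ref{first}). Equation~(\ref{tur})
is the known thermodynamic uncertainty relation for a relaxing
system~\cite{tur}. It says nothing if applied to the equilibrium liquid as
a whole, which produces no entropy. The new step is to condition on $x$,
which turns the entropy production into a loss of configurational entropy
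and the variance into a four-point function.

Equation~(\ref{first}) has three immediate extensions. (i) It holds for
any continuous-time Monte Carlo dynamics with detailed
balance~\cite{jump}. (ii) It holds for any bounded measure of mobility. If
the measure depends on the labels, as that of Ref.~\cite{kob97} does, one
omits the relabeling in Eq.~(\ref{s}). (iii) It holds for any distribution
of $x$, e.g., for a metastable liquid or an aging glass. The denominator
is then, per particle, the loss of mutual information plus $\beta$ times
the decrease of the free energy of the ensemble. The latter term vanishes
to the extent that the liquid is stationary.

We now apply Eq.~(\ref{first}) to the $\alpha$-relaxation. Choose two
levels $\phi_1<\phi_2$ between the plateau of $\phi(t)$ and its long time
limit. Let them be reached at the times $t_1$ and $t_2$. We call
$\tau=t_1/2$ the relaxation time and $w=\ln(t_2/t_1)$ the width of the
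relaxation, and write $n^*$ for the largest value of $n(t)$ between $t_1$
and $t_2$. With $t_0=t/2$, Eq.~(\ref{first}) gives
$(d\sqrt\phi/d\ln t)^2\leq\frac12n^*[s(t/2)-s(t)]$ in this interval. The
integral of the bracket over $\ln t$ telescopes and is at most
$s(\tau)\ln2\leq s(\tau)$. The Cauchy-Schwarz inequality therefore yields
\begin{equation}
n^*\;\geq\;\frac{2\,(\sqrt{\phi_2}-\sqrt{\phi_1})^2}{w\;s(\tau)} .
\label{AG}
\end{equation}
If time-temperature superposition holds, $w$ is independent of $T$. Thus
the Adam-Gibbs relation $n^*\propto1/s$ is true as an inequality.

The power of $s$ cannot be improved in general. Consider independent
regions of $z$ particles, each of which flips between two states at unit
rate. Then $\phi=(1-e^{-2t})/2$, $\chi_4=z\phi(1-\phi)$, and
$s(0)-s(t)=-[\phi\ln\phi+(1-\phi)\ln(1-\phi)]/z$. For $t_0\to0$ and
$t=1/4$ the right side of Eq.~(\ref{first}) is $0.59\,\chi_4$, whatever
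the value of $z$.

Can a liquid become arbitrarily slow and still keep a large
configurational entropy? Our second result is that it cannot. {\it Let
$E=T\ln t\geq3$, $\ell=\sqrt E/\ln E$ and $L\geq3r_c\ell$. Then, in
equilibrium,}
\begin{equation}
s(t)\;\leq\;\frac{C\ln(2/T)}{\ell} .
\label{second}
\end{equation}
Inserting this in Eq.~(\ref{AG}), we obtain our main result. {\it Under
the same conditions, with $E=T\ln\tau$ the effective activation energy,}
\begin{equation}
n^*\;\geq\;c\;\frac{(\sqrt{\phi_2}-\sqrt{\phi_1})^2}{w}\;
\frac{\sqrt E}{\ln(2/T)\,\ln E} .
\label{main}
\end{equation}

That states of infinite lifetime carry no extensive entropy is well
known~\cite{subext,biroli}, and nucleation arguments suggest barriers of
order $s^{-2}$~\cite{nucleation}. Equation~(\ref{second}) is a rigorous
finite-time form of these statements. To prove it we divide the system by
thin walls into blocks of side of order $\ell$. The walls hold little
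information, and the interior of a block forgets whatever the walls do not
determine~\cite{walls}. There are five steps.

(i) We first show that close pairs are rare. Let $U_i$ be the interaction
energy of particle $i$ with all the others, and hold the others fixed.
Remove a ball of volume $1/(2\rho)$ around each of them. At least half of
the box remains, and by Eq.~(\ref{pot}) the mean of $U_i$ over the
remainder is at most $C$. Jensen's inequality gives
$\int e^{-\beta U_i}d^3r_i\geq\frac12L^3e^{-\beta C}$, and hence
$\pi(U_i>v)\leq2e^{-\beta(v-C)}$ for all $v$.

Let $d_i$ be the distance from $i$ to its nearest neighbor. Call $j$
``tight'' if every particle within $r_c$ of it has $d\geq d_j/2$. A tight
particle with small $d_j$ interacts with at most $Cd_j^{-3}$ others. There
is thus a constant $\delta_0\leq1$ such that $U_j\geq cd_j^{-12}$ if $j$
is tight and $d_j\leq\delta_0$. Now start from a particle with
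$d_i<\delta\leq\delta_0$ and, as long as this is possible, step to a
particle within $r_c$ whose $d$ is less than half as large. After some
number $l\geq0$ of steps we reach a tight particle, within $lr_c$ of $i$,
which has $d_j<2^{-l}\delta$. By a ``cell'' we mean a cube of side between
$r_c$ and $2r_c$. By translation invariance, the probability that a given
cell contains a particle with $d_i<\delta$ is at most
\begin{equation}
\sum_{l\geq0}C(l+1)^3e^{-\beta(c\,2^{12l}\delta^{-12}-C)}
\leq Ce^{-c\beta\delta^{-12}},
\label{close}
\end{equation}
provided $\delta_0$ is small enough. The number of particles in a cell,
their absolute pair energies and the forces on them are bounded by a
polynomial in the largest $1/d_i$ in this and the adjacent cells. By
Eq.~(\ref{close}), each moment of these quantities is bounded uniformly in
$N$ and $T$.

(ii) Next we bound the entropy at short times. Let $\nu$ be the uniform
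distribution of the $N$ particles. Let $Q^x$ be the analog of $\mu^x_t$
for free diffusion, at the time $t=T$. Girsanov's formula gives the
relative entropy of the interacting and the free trajectories as the mean
of $\int|\nabla U|^2dt/(4T)$. Passing to the end points and relabeling can
only lower it, so
$\langle D(\mu_T^x\|Q^x)\rangle\leq\langle|\nabla U|^2\rangle/4\leq CN$.

Let $q$ be the free one-particle propagator, a periodized Gaussian of
variance $2T^2$ per coordinate, and let $N_\alpha$ be the numbers of
particles of each species. If we replace the sum over permutations by a
sum over all maps, we find
\begin{equation}
\frac{dQ^x}{d\nu}(y)\leq\frac{L^{3N}}{\prod_\alpha N_\alpha!}
\prod_j\sum_iq(y_j-x_i)\leq C^N\prod_j\sum_iq(y_j-x_i).
\end{equation}
Since $q$ is a positive definite kernel,
$2\sum_{ij}q(y_j-x_i)\leq\sum_{ij}q(x_j-x_i)+\sum_{ij}q(y_j-y_i)$. Both
$x$ and the final configuration $y$ have the distribution $\pi$, so by (i)
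each sum on the right has a mean of at most $CNT^{-3}$. By Jensen's
inequality the mean of $\ln(dQ^x/d\nu)$ is then at most $N\ln(CT^{-3})$.
We add the two contributions and note that
$\langle D(\mu_t^x\|\nu)\rangle=Ns(t)+D(\pi\|\nu)$ does not increase with
$t$. For all $t\geq1$ this gives
\begin{equation}
s(t)\leq\frac1N\langle D(\mu_t^x\|\nu)\rangle\leq s_0\equiv C\ln(2/T).
\label{s0}
\end{equation}

(iii) We now introduce the walls. Fix $t\geq1$ and an integer $k$ with
$3\leq k\leq L/r_c$. Divide each edge of the box into
$k\lfloor L/(kr_c)\rfloor$ equal parts, which tiles the box with cells.
The ``wall'' consists of the cells for which at least one of the three
indices has a prescribed value modulo $k$. There are $k$ such walls, and
no cell belongs to more than three of them. The complement of a wall
consists of at most $CN/k^3$ cubic blocks, which do not interact with each
other. Each block is a stack of $k-1$ layers, one cell thick. Let $Z$
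denote the unlabeled configuration in the wall at time $t$, together with
the number of particles of each species in each layer of each block.

Let $\nu'$ be the Poisson ideal gas with the same mean densities. It
contains exactly $N_\alpha$ particles of each species with probability at
least $e^{-N}$, so $\langle D(\mu_t^x\|\nu')\rangle\leq N(s_0+1)$. Under
$\nu'$ the cells are independent. By Shearer's inequality~\cite{shearer},
the relative entropies of the restrictions of $\mu_t^x$ and $\nu'$ to the
$k$ walls thus add up to at most $3D(\mu_t^x\|\nu')$. We choose a wall for
which the average of this relative entropy over $x$ is at most
$3N(s_0+1)/k$. The mutual information between $x$ and the wall is no
larger, since it is the minimum of that average over all reference
distributions.

The layer occupations are at most $CN/k^2$ nonnegative integers. Each has
a mean below $Ck^2$, and hence an entropy below $C\ln k$. The mutual
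information between $x$ and $Z$ is therefore at most $CNs_0/k$.

Given $Z$, we label the particles in each layer at random. Then $\pi$
becomes a product of distributions $d\pi_b=Y^{-1}e^{-\beta U_b}d\nu_b$,
one for each block $b$. Here $U_b$ is the energy of the block including
its interaction with the wall, $\nu_b$ places each particle uniformly in
its own layer, and $Y$ is the normalization. We write $p=d\mu_t^x/d\pi$
and $\Ent_b(p)=\pi_b(p\ln p)-\pi_b(p)\ln\pi_b(p)$, where $\pi_b(\cdot)$ is
the average over block $b$ with all other coordinates fixed. The chain
rule for the relative entropy and the subadditivity of $\Ent$ for product
measures~\cite{bgl} give
\begin{equation}
Ns(t)\leq\frac{CNs_0}{k}+\sum_b\Big\langle\int\Ent_b(p)\,d\pi\Big\rangle .
\label{split}
\end{equation}

(iv) We show that the barriers within a block are essentially of the order
of its cross section. Call a configuration of the block ``$r$-separated''
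if its particles and those in the wall cells that touch it are all at
least $r$ apart. Let $G$ be the set of $\delta$-separated configurations,
with $\delta\leq\delta_0$. We claim that for every $Z$ and every function
$f$ of the block coordinates,
\begin{equation}
\int_G\!\int_G[f(y)-f(y')]^2\,d\pi_b(y)\,d\pi_b(y')
\leq\Lambda\,\pi_b(|\nabla f|^2),\qquad
\Lambda=e^{C\beta k^2\delta^{-15}} .
\label{poinc}
\end{equation}
In this step the constant in $\Lambda$ may increase from line to line, so
that powers of $\Lambda$ and of $k/\delta$ are absorbed. We may assume
that $G$ is not empty. Each layer then holds at most $Ck^2\delta^{-3}$
particles.

Given $y,y'\in G$, we construct a random auxiliary configuration $\zeta$,
layer by layer. Each particle is placed uniformly in the part of its layer
that is at least $\epsilon$ away from the wall particles, from all points
of $y$ and $y'$, and from the points of $\zeta$ already placed. At most
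$Ck^2\delta^{-3}$ points obstruct a layer. For $\epsilon=c\delta$ with $c$
small, half of the layer is therefore always available, and each new point
has a conditional density of at most 2 relative to the uniform one.

We convert $y$ into $y'$ by a sweep through the block~\cite{paths}. In
stage $j=0,\ldots,k-1$ we move the particles of layer $j+1$ one at a time
from $y$ to $\zeta$, and then those of layer $j$ from $\zeta$ to $y'$.
(Layers $0$ and $k$ are empty.) A full layer of $\zeta$ always lies
between the points of $y$ and those of $y'$, so all the configurations
visited are $\epsilon$-separated. There are at most $Ck^3\delta^{-3}$
moves. By the Cauchy-Schwarz inequality it suffices to bound the mean
square change of $f$ in a single move by the right side of
Eq.~(\ref{poinc}).

Consider a move in stage $j$ which takes particle $i$ from ${\bf r}$ to
${\bf r}'$. Let $U_<$ be the energy of the layers below $j$ and $U_>$ that
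of the layers above $j+1$, each including its interaction with the wall.
In a $c\delta$-separated configuration the absolute pair energies of one
particle add up to at most $C\delta^{-12}$. For such configurations,
\begin{equation}
|U_b-U_<-U_>|\leq Ck^2\delta^{-15}.
\label{cut}
\end{equation}
Let $Y_<$ and $Y_>$ be the integrals of $e^{-\beta U_<}$ and
$e^{-\beta U_>}$, with respect to $\nu_b$, over the $\delta$-separated
configurations of the respective layers. Any two such configurations can
be completed to an $\epsilon$-separated one by filling layers $j$ and
$j+1$ as above, at the cost of a factor $1/2$ per particle. Hence
$Y\geq Y_<Y_>/\Lambda$.

By Eq.~(\ref{cut}), the joint density of $y$, $y'$ and layers $j$ and
$j+1$ of $\zeta$, relative to the uniform one, is at most
$\Lambda Y^{-2}e^{-\beta[U_<(y)+U_>(y)+U_<(y')+U_>(y')]}$. We integrate
out the coordinates that are not present during the move. The lower layers
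of $y$ give $Y_<$, the upper layers of $y'$ give $Y_>$, and the unused
coordinates in layers $j$ and $j+1$ give at most 1. The joint density of
${\bf r}$, ${\bf r}'$ and the positions of the other particles during the
move is thus at most
\begin{equation}
\Lambda\,Y^{-1}e^{-\beta(U_<+U_>)} .
\label{flow}
\end{equation}
This bound does not depend on ${\bf r}$ or ${\bf r}'$. The density
vanishes unless the other particles are $\epsilon$-separated and
${\bf r}$, ${\bf r}'$ are at least $\epsilon$ away from them.

It remains to connect ${\bf r}$ to ${\bf r}'$. Take a grid of small cubes,
of side $\eta$ between $\epsilon/21$ and $\epsilon/20$, that tiles the
layer. For each of the other particles, including those in the wall,
discard the cube that contains it and its 26 neighbors. The remaining
cubes contain all allowed ${\bf r}$ and ${\bf r}'$, and lie at least
$\eta$ from the other particles. They are connected through faces within
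the layer, because the discarded groups are more than $10\eta$ apart and
each can be bypassed through the cubes around it. We apply the Poincar\'e
inequality to pairs of adjacent cubes and sum along chains of cubes. This
bounds the integral of $[f({\bf r})-f({\bf r}')]^2$ by a power of
$k/\delta$ times the integral of $|\nabla_if|^2$ over the remaining cubes.
There the configuration is $\eta$-separated, so by Eq.~(\ref{cut}) the
weight (\ref{flow}) is at most $\Lambda\,d\pi_b/d\nu_b$. Integration over
the other particles proves Eq.~(\ref{poinc}).

(v) Finally we convert Eq.~(\ref{poinc}) into a bound on $\Ent_b(p)$. The
measure $\nu_b$ is uniform on a product of intervals of length at most
$R=2kr_c$. It therefore obeys the logarithmic Sobolev inequality
$\Ent_{\nu_b}(v^2)\leq R^2\nu_b(|\nabla v|^2)$~\cite{bgl}. We insert
$v=h\,(d\pi_b/d\nu_b)^{1/2}$ and use $\ln Y\leq-\beta\pi_b(U_b)$, which
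expresses $D(\pi_b\|\nu_b)\geq0$. For any function $h$ this gives
\begin{align}
\Ent_b(h^2)+2\pi_b(h^2)&\leq2R^2\pi_b(|\nabla h|^2)+\pi_b(\Phi h^2),
\label{lsi}\\
\Phi&=2+\tfrac12R^2\beta^2|\nabla U_b|^2+\beta|U_b|+\beta\pi_b(|U_b|).
\nonumber
\end{align}
By (i), $\int\Phi^2d\pi\leq C\beta^4k^{10}$.

Put $f=\sqrt p$ and $h=f-\bar f$, where $\bar f$ is the $\pi_b$-mean of
$f$ on $G$ if $\pi_b(G)\geq1/2$, and zero otherwise. By Rothaus'
lemma~\cite{bgl}, $\Ent_b(p)$ is at most the left side of
Eq.~(\ref{lsi}). Let ${\cal B}$ be the set on which the configuration is
not in $G$, or $\pi_b(G)<1/2$, or $\Phi>\Lambda$. By Eq.~(\ref{poinc}),
the complement of ${\cal B}$ contributes at most
$\Lambda^2\pi_b(|\nabla f|^2)$ to $\pi_b(\Phi h^2)$. On ${\cal B}$ we use
$h^2\leq2p+4\pi_b(p)$. This is linear in $p$, and the average of $p$ over
$x$ is 1. With $\nabla_b$ the gradient in block $b$, we obtain
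\begin{equation}
\Big\langle\int\Ent_b(p)\,d\pi\Big\rangle\leq
(2R^2+\Lambda^2)\Big\langle\int|\nabla_b\sqrt p|^2d\pi\Big\rangle
+6\int_{\cal B}\Phi\,d\pi .
\label{block}
\end{equation}

We choose $\delta^{-12}=K\ln k$ with a large constant $K$. By
Eq.~(\ref{close}) the configuration lies outside $G$ with probability at
most $Ck^{3-cK\beta}$, and by Markov's inequality the event
$\pi_b(G)<1/2$ is at most twice as probable. Therefore
\begin{equation}
\int_{\cal B}\Phi\,d\pi\leq C\beta^2k^5\,k^{(3-cK\beta)/2}
+C\beta^4k^{10}/\Lambda\leq C .
\end{equation}
We sum Eq.~(\ref{block}) over the blocks. By Eq.~(\ref{id2}) the averaged
squared gradients add up to at most $-N\dot s/(4T)$, and
Eq.~(\ref{split}) becomes
\begin{equation}
s(t)\leq\frac{Cs_0}{k}-\tau_k\,\dot s(t),\qquad
\tau_k=e^{C\beta k^2(\ln k)^{5/4}} .
\end{equation}
Integrating from $1$ to $t$, and using Eq.~(\ref{s0}) and the fact that
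$s$ does not increase, we find $s(t)\leq Cs_0/k+s_0\tau_k/(t-1)$. For
$k=\lfloor c\ell\rfloor$ with $c$ small we have $\tau_k\leq\sqrt t$, so
the second term is at most $2s_0e^{-E/2}\leq Cs_0/\ell$. If this $k$ is
less than 3, then $\ell$ is bounded and Eq.~(\ref{s0}) suffices. This
completes the proof of Eqs.~(\ref{second}) and (\ref{main}).

What do these bounds imply at low temperatures? Suppose that $w$ stays
bounded. If $\ln\tau\propto1/(T-T_0)$, Eq.~(\ref{main}) shows that $n^*$
diverges at least as $(T-T_0)^{-1/2}$, up to logarithms. If
$\ln\tau\propto1/T^2$, it diverges at least as $T^{-1/2}$, again up to
logarithms. If $s(\tau)$ vanishes linearly at a Kauzmann temperature
$T_K$, Eq.~(\ref{AG}) gives the stronger divergence $(T-T_K)^{-1}$. In
each case the peak of $\chi_4$, which is at least $\phi_1n^*$, diverges as
well. For Arrhenius behavior no growth is required.

The growth cannot come from stronger correlations at short distances
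alone. By (i), the pairs closer than $r\geq1$ contribute at most
$Cr^3/\phi_1$ to Eq.~(\ref{n}). For large $n^*$, at least half of it thus
comes from mobile particles that are more than $c(\phi_1n^*)^{1/3}$ apart.
A saturation like that of Ref.~\cite{saturate} can persist in equilibrium
only if the activation energy stops growing, up to logarithms, or if the
relaxation broadens without limit.

These statements have three limitations. First, they concern the growth of
$n^*$ and not its value. At the temperatures reached in simulations the
right side of Eq.~(\ref{AG}) should be well below the measured sizes, and
we have not tried to optimize the constant in Eq.~(\ref{main}). Second,
our proofs do not cover Newtonian dynamics. Third, Eqs.~(\ref{second}) and
(\ref{main}), like the theorem of Ref.~\cite{ms}, refer to true
equilibrium, and so describe a liquid only as long as it does not
crystallize. The 80:20 mixture of Ref.~\cite{kob97} is metastable at the
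temperatures studied there~\cite{pedersen}. For that state the applicable
results are Eqs.~(\ref{first}) and (\ref{AG}), with $s(\tau)$ in the
latter replaced by the difference $s(\tau)-s(t_2)$, which is all that its
derivation requires.

Since Eq.~(\ref{first}) uses nothing but detailed balance, it holds
equally for colloids, polymers and lattice models with stochastic
dynamics, whatever their mechanism of relaxation. A system that loses
little information during its relaxation makes few independent random
choices, and each of them must then decide the mobility of many particles.

\begin{thebibliography}{99}

\bibitem{exp} K. Schmidt-Rohr and H. W. Spiess, Phys. Rev. Lett. {\bf 66},
3020 (1991); M. D. Ediger, Annu. Rev. Phys. Chem. {\bf 51}, 99 (2000).

\bibitem{nonlinear} C. Crauste-Thibierge {\it et al.}, Phys. Rev. Lett.
{\bf 104}, 165703 (2010); S. Albert {\it et al.}, Science {\bf 352}, 1308
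(2016).

\bibitem{kob97} W. Kob, C. Donati, S. J. Plimpton, P. H. Poole, and S. C.
Glotzer, Phys. Rev. Lett. {\bf 79}, 2827 (1997).

\bibitem{chi4} S. Franz and G. Parisi, J. Phys.: Condens. Matter {\bf 12},
6335 (2000); N. La\v{c}evi\'c, F. W. Starr, T. B. Schr{\o}der, and S. C.
Glotzer, J. Chem. Phys. {\bf 119}, 7372 (2003).

\bibitem{starr} N. Giovambattista, S. V. Buldyrev, F. W. Starr, and H. E.
Stanley, Phys. Rev. Lett. {\bf 90}, 085506 (2003); F. W. Starr, J. F.
Douglas, and S. Sastry, J. Chem. Phys. {\bf 138}, 12A541 (2013).

\bibitem{ag} G. Adam and J. H. Gibbs, J. Chem. Phys. {\bf 43}, 139 (1965).

\bibitem{saturate} D. Coslovich, M. Ozawa, and W. Kob, Eur. Phys. J. E
{\bf 41}, 62 (2018); P. Das and S. Sastry, arXiv:2204.04411.

\bibitem{laudicina} C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen,
Th. Voigtmann, and T. Rizzo, arXiv:2608.21219. The decrease is found in
the $\beta$-relaxation regime.

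\bibitem{theories} T. R. Kirkpatrick, D. Thirumalai, and P. G. Wolynes,
Phys. Rev. A {\bf 40}, 1045 (1989); J. P. Garrahan and D. Chandler, Phys.
Rev. Lett. {\bf 89}, 035704 (2002); G. Biroli, J.-P. Bouchaud, K.
Miyazaki, and D. R. Reichman, {\it ibid.} {\bf 97}, 195701 (2006); A.
Tahaei, G. Biroli, M. Ozawa, M. Popovi\'c, and M. Wyart, Phys. Rev. X
{\bf 13}, 031034 (2023).

\bibitem{berthier} L. Berthier {\it et al.}, Science {\bf 310}, 1797
(2005); J. Chem. Phys. {\bf 126}, 184503 (2007); {\bf 126}, 184504 (2007).

\bibitem{szamel} G. Szamel and E. Flenner, Phys. Rev. E {\bf 74}, 021507
(2006).

\bibitem{ms} A. Montanari and G. Semerjian, J. Stat. Phys. {\bf 125}, 23
(2006).

\bibitem{regular} At fixed $N$ the dynamics is well defined and free of
collisions; see N. V. Krylov and M. R\"ockner, Probab. Theory Relat.
Fields {\bf 131}, 154 (2005). Relations that contain time derivatives are
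meant for almost every time. The derivation of Eq.~(\ref{tur}) applies
directly if $p_{t_0}$ is bounded above and away from zero. It extends to
any $p_{t_0}$ of finite entropy by truncation, since $M$ is bounded and
$D$ is lower semicontinuous. The entropy is finite at every $t_0>0$ by the
argument that leads to Eq.~(\ref{s0}).

\bibitem{gleim} T. Gleim, W. Kob, and K. Binder, Phys. Rev. Lett.
{\bf 81}, 4404 (1998); L. Berthier and W. Kob, J. Phys.: Condens. Matter
{\bf 19}, 205130 (2007).

\bibitem{biroli} G. Biroli and J. Kurchan, Phys. Rev. E {\bf 64}, 016101
(2001).

\bibitem{fraenkel} I. Fraenkel, J. Kurchan, and D. Levine,
arXiv:2402.05081.

\bibitem{iso} A. Widmer-Cooper, P. Harrowell, and H. Fynewever, Phys. Rev.
Lett. {\bf 93}, 135701 (2004); L. Berthier and R. L. Jack, Phys. Rev. E
{\bf 76}, 041509 (2007). S. Mahajan, P. Harrowell, and M. Pica Ciamarra,
arXiv:2610.38375, find that this part is about half of $\chi_4$ at low
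$T$.

\bibitem{tur} T. Koyuk and U. Seifert, Phys. Rev. Lett. {\bf 125}, 260604
(2020); see also K. Liu, Z. Gong, and M. Ueda, {\it ibid.} {\bf 125},
140602 (2020); C. Dieball and A. Godec, {\it ibid.} {\bf 130}, 087101
(2023); T. Nishiyama and Y. Hasegawa, arXiv:2504.04790. The variance due
to the initial condition is separated off in related inequalities by T.
Van Vu, V. T. Vo, R. Bao, and K. Saito, arXiv:2608.20013.

\bibitem{jump} Let $J$ be the symmetric equilibrium flux between pairs of
configurations, and let $\Delta$ denote the change in a jump, with
$p'=p+\Delta p$. The right sides of Eqs.~(\ref{id1})--(\ref{id3}) become
$-\frac12\int\Delta p\,\Delta m\,dJ$,
$\frac12\int\Delta p\,\Delta\ln p\,dJ$ and
$\frac12\int(p+p')(\Delta m)^2dJ$. Equation~(\ref{tur}) then follows from
$(\Delta p)^2\leq\frac12(p+p')\,\Delta p\,\Delta\ln p$.

\bibitem{subext} A. C. D. van Enter and J. L. van Hemmen, Phys. Rev. A
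{\bf 29}, 355 (1984); J. Kurchan and D. Levine, J. Phys. A {\bf 44},
035001 (2011).

\bibitem{nucleation} T. R. Kirkpatrick and P. G. Wolynes, Phys. Rev. B
{\bf 36}, 8552 (1987); S. Franz, J. Stat. Mech. (2005) P04001.

\bibitem{walls} A similar division bounds the capacity of local codes in
S. Bravyi, D. Poulin, and B. Terhal, Phys. Rev. Lett. {\bf 104}, 050503
(2010). The use of a small entropy production to enforce local equilibrium
goes back to R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).

\bibitem{shearer} If $\nu$ is a product measure and no coordinate belongs
to more than $r$ of the sets $S_1,\ldots,S_k$, the marginals satisfy
$\sum_jD(\mu_{S_j}\|\nu_{S_j})\leq rD(\mu\|\nu)$. See M. Madiman and P.
Tetali, IEEE Trans. Inf. Theory {\bf 56}, 2699 (2010).

\bibitem{bgl} D. Bakry, I. Gentil, and M. Ledoux, {\it Analysis and
Geometry of Markov Diffusion Operators} (Springer, Cham, 2014), Chap.~5;
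M. Ledoux, {\it The Concentration of Measure Phenomenon} (AMS, Providence,
2001), Chap.~5. Subadditivity states that $\Ent$ for a product measure is
at most the sum of the averages of $\Ent$ for the factors. Rothaus' lemma
states that $\Ent((h+a)^2)\leq\Ent(h^2)+2\int h^2$ for every probability
measure and every constant $a$.

\bibitem{paths} For lattice spins, sweeps of this kind give the standard
surface-order bound on the relaxation time; see F. Martinelli, in {\it
Lectures on Probability Theory and Statistics}, Lecture Notes in
Mathematics Vol.~1717 (Springer, Berlin, 1999).

\bibitem{pedersen} U. R. Pedersen, T. B. Schr{\o}der, and J. C. Dyre,
Phys. Rev. Lett. {\bf 120}, 165501 (2018).

\end{thebibliography}
\end{document}
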